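\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}_2}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\Out}{\mathrm{Out}\,}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sinf}{\mathfrak{S}_{\infty}}
\newcommand{\e}{\bm{e}}
\newcommand{\bH}{\overline{H}}
\newcommand{\bV}{\overline{V}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title[Cohomology of $\mathrm{Aut}\,F_n$ with coefficients in $\mathrm{IA}_n^{\mathrm{ab}}$]
{Integral cohomology groups of the automorphism group of a free group with coefficients in the abelianization of the IA-automorphism group}
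\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $V$ be the abelianization of the IA-automorphism group of the free group $F_n$, and let $L$ be any abelian group. We determine $H^1(\Aut F_n,V\otimes L)$ for every $n\ge2$. It is $L^{\oplus2}$ as soon as $n\ge3$. We then show that $H^i(\Aut F_n,V\otimes L)\cong H^{i-1}(\Sinf,L)^{\oplus2}$ for every $i$ and $n\ge 2i+6$, by cup product with the crossed homomorphisms of Morita and Kawazumi. The same method gives the stable integral cohomology with coefficients in all mixed tensor powers of the abelianization of $F_n$. As an application, we compute the stable integral cohomology of $\Out F_n$ with coefficients in $V$, which depends on the parity of $n$.
\end{abstract}
\maketitle

\section{Introduction}

Let $F_n$ denote the free group on $x_1,\dots,x_n$, where $n\ge2$. With trivial coefficients, the homology of its automorphism group $\Aut F_n$ is understood when $n$ is large compared with the degree. It does not depend on $n$, by work of Hatcher and Vogtmann (see \cite{HaV,HVW}), and Galatius \cite{Gal} identified it with the homology of the infinite symmetric group $\Sinf$.

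Our subject is the twisted cohomology related to the first Johnson homomorphism. Write $H$ for the abelianization of $F_n$, $H^*$ for its dual, and $\IA_n$ for the group of automorphisms acting trivially on $H$. The first Johnson homomorphism identifies the abelianization of $\IA_n$ with $V:=H^*\otimes\Lambda^2H$. For an abelian group $L$, set $V_L:=V\otimes L$. Following Morita's work on mapping class groups of surfaces \cite{Mo1,Mo2}, Satoh \cite{Sat} proved that
\[ H^1(\Aut F_n,V_L)\cong L^{\oplus2} \]
when $n\ge5$ and $L$ is a principal ideal domain without $2$-torsion. The generators are two crossed homomorphisms $f_M$ and $f_K$, due to Morita and Kawazumi. The proof is a calculation with Nielsen's presentation.

Later work has gone in two directions. The first concerns rational coefficients. Habiro and Katada \cite{HaK} computed the first cohomology with coefficients in algebraic representations. Lindell \cite{Lin} computed the stable cohomology with coefficients in $(H^*)^{\otimes q}\otimes H^{\otimes p}\otimes\mathbf{Q}$, confirming a conjecture of Djament \cite{Dja} (see also \cite{KaV}). The second concerns integral coefficients built from only one of $H$ and $H^*$. The stable cohomology with coefficients in $(H^*)^{\otimes q}$ vanishes for $q\geq1$, by Djament and Vespa \cite{DjV} and Randal-Williams \cite{RW}. Randal-Williams also treated $H$, and Arone \cite{Aro} treated its tensor, exterior and divided powers, using \cite{Dja}. The module $V$ involves both $H$ and $H^*$, so these computations do not give the torsion in its cohomology.

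We first remove all the hypotheses from Satoh's theorem. Set $L[2]:=\{l\in L\mid 2l=0\}$.

\begin{thrm}[$=$ Theorem \ref{T-one}]\label{I-1}
Let $L$ be any abelian group. For $n\ge3$, the classes $f_M$ and $f_K$ give an isomorphism
\[ H^1(\Aut F_n,V_L)\cong L^{\oplus2}. \]
For $n=2$, the group is isomorphic to $L\oplus L[2]$.
\end{thrm}

For $n=2$ we have $V\cong H$, so this case goes back to \cite{Sa1}. We include it to show that the bound $n\ge3$ is sharp. Our main theorem says that the same two classes freely generate the stable cohomology in all degrees.

\begin{thrm}[$=$ Theorem \ref{T-all}]\label{I-2}
Let $L$ be any abelian group. For $i\geq0$ and $n\ge2i+6$, the map
\[ H^{i-1}(\Aut F_n,L)^{\oplus2}\to H^i(\Aut F_n,V_L),\qquad (u,v)\mapsto f_M\cup u+f_K\cup v \]
is an isomorphism. In particular,
\[ H^i(\Aut F_n,V_L)\cong H^{i-1}(\Sinf,L)^{\oplus2}. \]
\end{thrm}

For example, $H^2(\Aut F_n,V)=0$ for $n\ge10$, and $H^3(\Aut F_n,V)\cong(\Z/2)^{\oplus2}$ for $n\ge12$. The method also gives an integral form of Lindell's computation, at the level of abelian groups. Let $b(p,q)$ be the number of partitions of the set $\{1,\dots,p\}$ equipped with an ordered list of $q$ distinct blocks.

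\begin{thrm}[$=$ Theorem \ref{T-ten}]\label{I-3}
For any abelian group $L$ and $n\ge2i+p+q+3$,
\[ H^i(\Aut F_n,(H^*)^{\otimes q}\otimes H^{\otimes p}\otimes L)\cong H^{i-p+q}(\Sinf,L)^{\oplus b(p,q)}. \]
\end{thrm}

The proof of Theorem \ref{I-1} uses no presentation of $\Aut F_n$. It reduces the problem to linear algebra over $\F$. For Theorems \ref{I-2} and \ref{I-3}, we compare $\Aut F_n$ with $F_n\rtimes\Aut F_n$. This idea is taken from Lindell \cite{Lin}, who proved such a comparison for tensor powers of $H$, building on Hatcher, Vogtmann and Wahl \cite{HVW}. We extend the comparison to exterior powers and to coefficients containing factors $H^*$. This leads to recursions over $\Z$ which remove these factors one at a time.

As applications, we decide for all $n$ and $L$ which multiples of the first Johnson homomorphism extend to crossed homomorphisms, and we treat the outer automorphism group.

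\begin{prop}[$=$ Proposition \ref{P-out} (2)]
For $n\ge2i+6$,
\[ H^i(\Out F_n,V)\cong\begin{cases}H^{i-1}(\Sinf,\Z),& n\text{ even},\\ H^{i-1}(\Sinf,\Z)\oplus H^{i-2}(\Sinf,\Z/2),& n\text{ odd}.\end{cases} \]
\end{prop}

Section \ref{S-Pre} collects notation and the known results that we use. The classes $f_M$ and $f_K$ are constructed in Section \ref{S-Cro}. Theorem \ref{I-1} is proved in Section \ref{S-One}, and Theorems \ref{I-2} and \ref{I-3} in Section \ref{S-All}. Section \ref{S-App} contains the applications.

\section{Preliminaries}\label{S-Pre}

\subsection{Notation and conventions}

\begin{itemize}
\item Groups act on the left. We abbreviate $A_n:=\Aut F_n$, $O_n:=\Out F_n$ and $\GL:=\GL(n,\Z)$.
\item $L$ is an abelian group with trivial action, and $M_L:=M\otimes L$. If $f$ is a map or a cohomology class with values in $M$ and $l\in L$, then $f\otimes l$ is its image under $M\to M_L$, $m\mapsto m\otimes l$. We set $\bH:=H\otimes\F$ and $\bV:=V\otimes\F$.
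\item The class of $x\in F_n$ in $H$ is $[x]$. We set $e_i:=[x_i]$ and $\e^i_{j,k}:=e_i^*\otimes e_j\wedge e_k\in V=\Hom(H,\Lambda^2H)$.
\item The matrix $t_{ij}\in\GL$ sends $e_j$ to $e_j+e_i$ and fixes the other basis vectors. The $t_{ij}$ with $i<j$ generate the unitriangular group $\mathcal U$.
\item A crossed homomorphism and its class are denoted by the same letter.
\end{itemize}

Let $1\to F_n\to G\xrightarrow{\pi}Q\to1$ be a group extension and $M$ a $Q$-module. The Lyndon--Hochschild--Serre spectral sequence has two rows, and so gives an exact sequence
\begin{equation}\label{gysin}
\begin{split}
\cdots\to H^{i-2}(Q,H^*\otimes M)\to H^i(Q,M)&\xrightarrow{\pi^*}H^i(G,M)\\
&\xrightarrow{\pi_!}H^{i-1}(Q,H^*\otimes M)\to\cdots.
\end{split}
\end{equation}
For $i=1$, the map $\pi_!$ is restriction to $F_n$. By multiplicativity, $\pi_!(u\cup\pi^*v)=\pi_!(u)\cup v$, up to a sign depending only on degrees. Such signs will play no role.

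\subsection{Known stable results}

The following facts are not needed for Theorem \ref{I-1}.

\head{(K1)} (Randal-Williams and Wahl \cite{RWW}; see \cite[Theorem 3.2]{RW}.) Let $M$ be a tensor product of tensor and exterior powers of $H$ and $H^*$, of total degree $r$. Then $H_i(A_n,M)\to H_i(A_{n+1},M)$ is bijective for $n\ge2i+r+3$. Here linear forms are extended by zero on $e_{n+1}$. By universal coefficients, $H^i(A_{n+1},M_L)\to H^i(A_n,M_L)$ is bijective in the same range.

\head{(K2)} (\cite{Gal,HaV,HVW}.) For $n\ge2i+4$, inflation $H^i(O_n,L)\to H^i(A_n,L)$ is bijective, and both groups are isomorphic to $H^i(\Sinf,L)$.

\head{(K3)} (Randal-Williams \cite[Theorem E (i)]{RW}.) The stable cohomology of $A_n$ with coefficients in $H$ is a free module over the stable integral cohomology ring, on one generator of degree $1$.

\head{(K4)} (Arone \cite[Section 14]{Aro}, based on \cite{Dja}.) For $n$ large compared with $i$ and $p$, the group $H^i(A_n,H^{\otimes p})$ is a direct sum of copies of $H^{i-p}(\Sinf,\Z)$, one for each partition of $\{1,\dots,p\}$. This is used only in Theorem \ref{I-3}.

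\medskip
The group $A_n$ is of type $FP_\infty$, as a consequence of \cite{CuV}. Hence, for a $\Z$-free module $M$, there is a natural exact sequence
\begin{equation}\label{uct}
0\to H^i(A_n,M)\otimes L\to H^i(A_n,M_L)\to\mathrm{Tor}(H^{i+1}(A_n,M),L)\to0,
\end{equation}
and it splits as a sequence of abelian groups.

\subsection{IA-automorphism group}

Identify the second lower central quotient of $F_n$ with $\Lambda^2H$ by $xyx^{-1}y^{-1}\mapsto[x]\wedge[y]$. The first Johnson homomorphism $\tau:\IA_n\to V$ is given by $\tau(\sigma)([x])=x^{-1}\sigma(x)$. It induces a $\GL$-isomorphism $\IA_n^{\mathrm{ab}}\cong V$, by Cohen--Pakianathan, Farb and Kawazumi (see \cite{Kaw}). Define $\GL$-maps $\iota:H\to V$ and $c:V\to H$ by
\[ \iota(u)(v):=u\wedge v,\qquad c(\lambda\otimes u\wedge v):=\lambda(v)u-\lambda(u)v. \]
Then $c\iota=n-1$, and $\tau$ sends conjugation by $x$ to $\iota([x])$. For $n=2$, the map $\iota$ is an isomorphism.

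\begin{lem}\label{L-inv}
For $n\ge3$ the following hold. Parts {\rm(2)} and {\rm(3)} also hold for $n=2$.
\begin{enumerate}
\item $(\Lambda^2H\otimes L)^{\mathcal U}=(e_1\wedge e_2)\otimes L$ and $V_L^{\mathcal U}=(\iota(e_1)\otimes L)\oplus(\e^n_{1,2}\otimes L)$.
\item $V_L^{\GL}=0$.
\item Every $\GL$-map $H\to V_L$ equals $\iota\otimes a$ for a unique $a\in L$.
\item Every $\GL$-map $V\to V_L$ equals $\iota c\otimes a+\mathrm{id}\otimes b$ for unique $a,b\in L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The operator $t_{ij}-1$ sends $e_j\wedge e_k$ to $e_i\wedge e_k$ for $k\ne i,j$, and kills the other basis vectors of $\Lambda^2H$. Thus an element fixed by $t_{ij}$ has no term $e_j\wedge e_k$ with $k\neq i$. This gives the first equality. A $\mathcal U$-map $\phi:H\to\Lambda^2H\otimes L$ is determined by $\phi(e_n)$, which is fixed by $t_{ij}$ for $i<j<n$. Hence $\phi(e_n)$ involves only $e_1\wedge e_n$ and $e_1\wedge e_2$. These are the values at $e_n$ of the $\mathcal U$-maps $\iota(e_1)$ and $\e^n_{1,2}$.

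(2) Apply the permutations $(1\,2)$ and $(2\,n)$ to the elements in (1).

(3) The map is determined by the image of $e_1$, which is fixed by $\mathcal U$ and by $(2\,n)$.

(4) Let $\phi$ be such a map. The element $\phi(\e^n_{1,2})$ is fixed by $\mathcal U$ and negated by $(1\,2)$, so it is $\e^n_{1,2}\otimes b$ for a unique $b$. For distinct $i,j,k$, the submodule generated by $\e^n_{1,2}$ contains $\e^i_{j,k}$ and
\[ t_{ij}\e^i_{j,k}-\e^i_{j,k}+\e^j_{i,k}=\e^i_{i,k}-\e^j_{j,k}. \]
These elements span $\ker c$. Hence $\phi-\mathrm{id}\otimes b$ factors through the surjection $c$, and (3) applies.

For $n=2$, use $V\cong H$ and $H_L^{\mathcal U}=e_1\otimes L$.
\end{proof}

\section{Construction of crossed homomorphisms}\label{S-Cro}

\subsection{The classes of Kawazumi and Morita}

We follow Kawazumi \cite{Kaw}. Let $\theta:F_n\to H^{\otimes2}$ be the quadratic term of the Magnus expansion $x_i\mapsto1+e_i$. Thus $\theta(x_i)=0$ and $\theta(xy)=\theta(x)+\theta(y)+[x]\otimes[y]$. The formula
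\[ \kappa(\sigma)([x]):=\theta(x)-\sigma\theta(\sigma^{-1}x) \]
defines a crossed homomorphism $\kappa:A_n\to H^*\otimes H^{\otimes2}$. On $\IA_n$, it is $\tau$ followed by $u\wedge v\mapsto u\otimes v-v\otimes u$. Let $f_M,f_K:A_n\to V$ be the composites of $\kappa$ with
\[ \lambda\otimes u\otimes v\mapsto\lambda(v)\iota(u)\qquad\text{and}\qquad\lambda\otimes u\otimes v\mapsto\lambda\otimes u\wedge v \]
respectively. Then
\begin{equation}\label{res}
f_M|_{\IA_n}=\iota c\tau,\qquad f_K|_{\IA_n}=2\tau.
\end{equation}
In \cite{Sat}, the class $f_M$ is defined instead by the determinant of the Magnus representation, following Morita \cite{Mo1}. Up to sign it has the same restriction to $\IA_n$. We shall see that $H^1(\GL,V)=0$, so the two classes agree up to sign.

\subsection{Some observations}

By \eqref{res}, the reduction of $f_K$ modulo $2$ factors through a crossed homomorphism $\bar f_K:\GL\to\bV$.

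\begin{lem}\label{L-non}
For $n\ge3$, the class of $\bar f_K$ in $H^1(A_n,\bV)$ is not zero.
\end{lem}

\begin{proof}
Let $U\in A_n$ send $x_1$ to $x_1x_2$ and fix the other $x_i$. From the definition, $f_K(U)=\e^1_{1,2}$, and $f_K$ vanishes on permutations of the basis. Suppose that $\bar f_K(\sigma)=\sigma v-v$ for all $\sigma$. Then $v$ is fixed by all permutations, so for some $a,b\in\F$,
\[ v=a\sum_{i\ne j}\e^i_{i,j}+b\sum_{j<k,\ i\ne j,k}\e^i_{j,k}. \]
The values of $Uv-v$ at $e_2$ and $e_3$ are $b\sum_{k\ge3}e_2\wedge e_k$ and $a\,e_2\wedge e_3+b\sum_{k\ge4}e_2\wedge e_k$. Both must vanish, so $v=0$. This contradicts $\bar f_K(U)\ne0$.
\end{proof}

\begin{lem}\label{L-even}
Let $n\ge3$ and $b\in L$. If a crossed homomorphism $f:A_n\to V_L$ restricts to $\tau\otimes b$ on $\IA_n$, then $b\in2L$.
\end{lem}

\begin{proof}
Let $z\in A_n$ invert every $x_i$. It acts as $-1$ on $H$ and on $V$, so $k_\sigma:=\sigma z\sigma^{-1}z^{-1}$ lies in $\IA_n$ for every $\sigma\in A_n$. Applying $f$ to $\sigma z=k_\sigma z\sigma$ gives
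\[ f(k_\sigma)=2f(\sigma)+(\sigma-1)f(z). \]
The same identity holds for $f_K$. Since $f_K(z)=0$ and $V$ is torsion free, it shows that $\tau(k_\sigma)=f_K(\sigma)$. Therefore
\[ f_K(\sigma)\otimes b=2f(\sigma)+(\sigma-1)f(z). \]
If $b\notin2L$, apply a homomorphism $L\to\F$ sending $b$ to $1$. We find that $\bar f_K$ is principal, contrary to Lemma \ref{L-non}.
\end{proof}

\section{The first cohomology group}\label{S-One}

\begin{thm}\label{T-one}
For $n\ge3$, the map
\[ L^{\oplus2}\to H^1(A_n,V_L),\qquad(a,b)\mapsto f_M\otimes a+f_K\otimes b \]
is an isomorphism. For $n=2$, we have $H^1(A_2,V_L)\cong L\oplus L[2]$.
\end{thm}

The proof uses the inflation-restriction sequence
\begin{equation}\label{five}
0\to H^1(\GL,V_L)\to H^1(A_n,V_L)\to\Hom_{\GL}(V,V_L).
\end{equation}
Lemmas \ref{L-inv} and \ref{L-even} control the last map, so the main task is to compute the first term. This comes down to extensions between two exterior powers of the natural module of $\GL(n,\F)$. Such extensions were studied by Bell \cite{Bel}. We give a direct argument which includes the small ranks.

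\medskip\noindent\textit{Proof of Theorem \ref{T-one}.}

\head{Claim 1.} $H^1(\GL,\bV)\cong\F$ for all $n\ge2$.

\medskip
Set $G:=\GL(n,\F)$ and $\mathfrak g:=\bH\otimes\bH^*$. The kernel of $\GL\to G$ is generated by $n^2$ elements, namely the $t_{ij}^2$ and the $n$ sign changes. It maps onto $\mathfrak g$ by $1+2B\mapsto B$. So $\mathfrak g$ is its largest elementary abelian $2$-quotient, and we have an exact sequence
\begin{equation}\label{level}
0\to H^1(G,\bV)\to H^1(\GL,\bV)\to\Hom_G(\mathfrak g,\bV)\to H^2(G,\bV).
\end{equation}
If $n=2$, then $G\cong\mathfrak S_3$, and $\bV\cong\bH$ is projective and absolutely simple. It occurs once as a composition factor of $\mathfrak g$, so the claim follows.

Now let $n\ge3$. By Lemma \ref{L-non}, it suffices to show that the dimension is at most one. We do this in four steps.

\head{Step I.} (Proof that $\Hom_G(\mathfrak g,\bV)=0$.)
Given a $G$-map $\psi$, set $w_{ij}:=\psi(e_i\otimes e_j^*)$. The element $w_{1n}$ is fixed by $\mathcal U$. Using Lemma \ref{L-inv} (1) and permuting the indices, we find $a,b\in\F$ such that $w_{ij}=a\,\iota(e_i)+b\,\e^j_{i,k}$ for all distinct $i,j,k$. The equality $w_{13}=(t_{12}-1)w_{23}=a\,\iota(e_1)$ gives $b=0$. Then $w_{13}=(t_{23}-1)w_{12}=0$ gives $a=0$. The conjugates of $e_1\otimes e_2^*$ span the matrices of trace zero. So $\psi$ factors through the trace, and it vanishes by Lemma \ref{L-inv} (2).

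By \eqref{level}, it remains to bound $H^1(G,\bV)$. This group classifies the extensions of $\F G$-modules
\[ 0\to\Lambda^2\bH\to X\to\bH\to0. \]
Fix such an extension. We write $\tilde v\in X$ for any lift of $v\in\bH$.

\head{Step II.} (The action of a transvection.)
Let $u\in\bH$ and $\lambda\in\bH^*$ be non-zero, with $\lambda(u)=0$. Let $t_\lambda\in G$ be the transvection $v\mapsto v+\lambda(v)u$, and let $d_\lambda:=t_\lambda-1$ act on $X$. Then $d_\lambda^2=0$. We show that
\begin{equation}\label{trans}
d_\lambda\tilde v\in d_\lambda(\Lambda^2\bH)=u\wedge\ker\lambda\qquad\text{for all }v\in\ker\lambda.
\end{equation}
Choose $e$ with $\lambda(e)=1$, and write $\ker\lambda=\F u\oplus K$. The vector $u$ has the lift $d_\lambda\tilde e$, which is killed by $d_\lambda$. So it is enough to consider $v\in K$.

On $\Lambda^2\bH$, the kernel of $d_\lambda$ is $\Lambda^2(\ker\lambda)\oplus\F(e\wedge u)$. Its quotient by the image of $d_\lambda$ is $\Lambda^2K\oplus\F$. Thus $v\mapsto d_\lambda\tilde v$ defines a linear map $K\to\Lambda^2K\oplus\F$. This is a $\GL(K)$-map, since $\GL(K)$ commutes with $t_\lambda$. If $n\ge4$, it vanishes, because $K$ is a non-trivial simple module and Lemma \ref{L-inv} (2) holds in rank $n-2$.

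If $n=3$, then $t_\lambda=r^2$ for some $r\in G$ of order $4$. The Jordan blocks of $r$ on the six-dimensional space $X$ have size at most $4$. Hence $d_\lambda=(r-1)^2$ has rank at most $2$. Its image contains the line $u\wedge\ker\lambda$ and the vector $d_\lambda\tilde e\notin\Lambda^2\bH$. So the image meets $\Lambda^2\bH$ in exactly that line, which proves \eqref{trans}.

\head{Step III.} (A canonical lift of $u$.)
Keep $u$ fixed, and let $\lambda$ run through the non-zero forms vanishing at $u$. By \eqref{trans}, the set $B_\lambda:=\{d_\lambda\tilde v\mid\lambda(v)=1\}$ is a coset of $u\wedge\ker\lambda$. It consists of lifts of $u$. For $\lambda\ne\mu$, choose $v$ with $\lambda(v)=\mu(v)=1$. Since $t_\lambda=t_\mu t_{\lambda+\mu}$, we have
\[ d_\lambda\tilde v-d_\mu\tilde v=t_\mu d_{\lambda+\mu}\tilde v\in u\wedge\bH. \]
Therefore all the $B_\lambda$ are affine hyperplanes in a single coset $B$ of $u\wedge\bH\cong\bH/\F u$.

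Let $\ell_\lambda:B\to\F$ be the affine function with zero set $B_\lambda$. Its linear part is $\lambda$, so $\ell_\lambda+\ell_\mu+\ell_{\lambda+\mu}$ is a constant $\epsilon$ for $\lambda\neq\mu$. The stabilizer of $u$ is transitive on such pairs $(\lambda,\mu)$, so $\epsilon$ does not depend on the pair. It follows that for any $y\in B$, the function $\lambda\mapsto\ell_\lambda(y)+\epsilon$, extended by $0\mapsto0$, is linear. Hence there is a unique point $s(u)\in B$ with $\ell_\lambda(s(u))=\epsilon$ for all $\lambda$. By uniqueness, $s(gu)=gs(u)$ for all $g\in G$.

\head{Step IV.} (End of the proof of Claim 1.)
For linearly independent $u,v$, the element $s(u)+s(v)+s(u+v)\in\Lambda^2\bH$ is fixed by the stabilizer of the plane they span. By Lemma \ref{L-inv} (1) and transitivity,
\[ s(u)+s(v)+s(u+v)=\gamma\,u\wedge v, \]
with $\gamma\in\F$ independent of $u$ and $v$. If $\gamma=0$, then $s$, extended by $s(0)=0$, splits the extension. So two non-split extensions both have $\gamma=1$. The sum of their sections is then an equivariant linear section of their Baer sum. Thus $H^1(G,\bV)$ has at most one non-zero element, and Claim 1 follows.

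\head{Claim 2.} $H^1(\GL,V_L)\cong L[2]$ for $n\ge2$. For $n\ge3$, the class corresponding to $l\in L[2]$ inflates to $f_K\otimes l$.

\medskip
Let $V^*$ be the dual of $V$. Lemma \ref{L-inv} (2), for all $L$, says that $H_0(\GL,V^*)=0$. Hence $H^1(\GL,V_L)=\Hom(H_1(\GL,V^*),L)$, naturally in $L$. The central element $-1\in\GL$ acts as $-1$ on $V^*$, so $H_1(\GL,V^*)$ is killed by $2$. By Claim 1, it is $\Z/2$. Thus every class in $H^1(\GL,V_L)$ is the image of the non-zero class of $H^1(\GL,\bV)$ under a unique homomorphism $\F\to L$. For $n\geq3$, that non-zero class is $\bar f_K$. This proves Claim 2.

\medskip
Let $n\ge3$, and let $f:A_n\to V_L$ be a crossed homomorphism. By Lemma \ref{L-inv} (4) and \eqref{res}, there are $a,b'\in L$ such that $f-f_M\otimes a$ restricts to $\tau\otimes b'$. By Lemma \ref{L-even}, $b'=2b$ for some $b\in L$. Then $f-f_M\otimes a-f_K\otimes b$ vanishes on $\IA_n$, and by Claim 2 it is cohomologous to some $f_K\otimes l$. This proves surjectivity.

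If the class $f_M\otimes a+f_K\otimes b$ is zero, restriction to $\IA_n$ gives $a=0$ and $2b=0$. Then Claim 2 and \eqref{five} give $b=0$.

For $n=2$, the last term of \eqref{five} is $L$ by Lemma \ref{L-inv} (3), and $f_M$ restricts to $\tau$. So the last map of \eqref{five} is split surjective, and Claim 2 finishes the proof. \qed

\section{The higher cohomology groups}\label{S-All}

In this section we prove the following two theorems.

\begin{thm}\label{T-all}
For $n\ge2i+6$, the map $(u,v)\mapsto f_M\cup u+f_K\cup v$ is an isomorphism
\[ H^{i-1}(A_n,L)^{\oplus2}\cong H^i(A_n,V_L). \]
Both sides are isomorphic to $H^{i-1}(\Sinf,L)^{\oplus2}$.
\end{thm}

\begin{thm}\label{T-ten}
For $p,q\ge0$ and $n\ge2i+p+q+3$,
\[ H^i(A_n,(H^*)^{\otimes q}\otimes H^{\otimes p}\otimes L)\cong H^{i-p+q}(\Sinf,L)^{\oplus b(p,q)}. \]
\end{thm}

We first work with $n$ large compared with $i$, $p$ and $q$. The explicit ranges are recovered at the end from (K1).

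\subsection{A comparison theorem}

All groupoids below have the same two objects $0$ and $1$, and all maps between them fix the objects. Arrows are composed from left to right. We write $*$ for the coproduct of such groupoids, and $\gen{\cdots}$ for the free groupoid on the listed arrows. The letters $x_j$ denote loops at $0$, and $y$, $y_j$ denote arrows from $0$ to $1$.

Let $\Gamma_n$ be the automorphism group of $\gen{y,x_1,\dots,x_n}$. Restriction to the loops at $0$ gives an extension
\[ 1\to F_n\to\Gamma_n\xrightarrow{\pi}A_n\to1. \]
It has a section $\alpha$, whose image is the stabilizer of $y$. Thus $\Gamma_n\cong F_n\rtimes A_n$. For any $A_n$-module $M$, the sequence \eqref{gysin} gives
\begin{equation}\label{split}
(\alpha^*,\pi_!):H^i(\Gamma_n,M)\cong H^i(A_n,M)\oplus H^{i-1}(A_n,H^*\otimes M).
\end{equation}
Let $\tH=H\oplus\Z y$ be the universal abelian group receiving a map from this groupoid. There is an exact sequence of $\Gamma_n$-modules
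\begin{equation}\label{aff}
0\to H\to\tH\to\Z\to0.
\end{equation}

\begin{pro}\label{P-key}
Let $T^p$ be either the $p$-th tensor power or the $p$-th exterior power, and let $N:=(H^*)^{\otimes q}\otimes L$. For $n$ large, the projection $\pi$ and the inclusion $H\subset\tH$ induce an isomorphism
\[ H^i(A_n,N\otimes T^pH)\cong H^i(\Gamma_n,N\otimes T^p\tH). \]
\end{pro}

For tensor powers and $q=0$, this is due to Lindell \cite{Lin}. Step I below is an algebraic version of the lemma in \cite{HVW}. Step II is the usual induction on the degree of a coefficient system, as in \cite{vdK,RWW}.

\begin{proof}
Call a groupoid \emph{admissible} if it has the form $\Pi=\Pi_0*\gen{x_m,x_{m+1},\dots}$, where $\Pi_0$ is free, connected and finitely generated. The sequence $(x_j)$, up to finitely many terms, is part of the structure. Any two admissible groupoids are isomorphic, after a shift of the indices. We use the following notation.
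\begin{itemize}
\item $\Gamma(\Pi)$ is the group of automorphisms fixing almost all $x_j$.
\item $K(\Pi)$ is the abelianization of the group of loops at $0$.
\item $D(\Pi)$ is the group of homomorphisms $\Pi\to\Z$ killing almost all $x_j$.
\end{itemize}
Set
\[ M(\Pi):=K(\Pi)^{\otimes q}\otimes T^pD(\Pi),\qquad \mathcal H_i(\Pi):=H_i(\Gamma(\Pi),M(\Pi)). \]
If $\Pi=\Pi'*\gen{y_0,\dots,y_k}$ with $\Pi'$ admissible, then $\Gamma(\Pi')\subset\Gamma(\Pi)$ and $M(\Pi')\subset M(\Pi)$. Here automorphisms are extended by the identity on the $y_j$, and homomorphisms by zero.

\head{Step I.} (An acyclic complex.)
Let $W(\Pi)$ be the following semi-simplicial set. A $k$-simplex is a tuple $(\Pi';y_0,\dots,y_k)$ such that $\Pi=\Pi'*\gen{y_0,\dots,y_k}$, where $\Pi'$ is admissible with the same $x_j$ for large $j$. The $j$-th face moves $y_j$ into $\Pi'$.

The stabilizer of this simplex is $\Gamma(\Pi')$. Moreover, $\Gamma(\Pi)$ is transitive on $k$-simplices. Indeed, write the first entries of two $k$-simplices as $\Pi_0'*\gen{x_m,\dots}$ and $\Pi_0''*\gen{x_m,\dots}$ with the same $m$. Killing the $x_j$ for $j\geq m$ shows that the connected free groupoids $\Pi_0'$ and $\Pi_0''$ have the same rank. An isomorphism between them extends to the required element of $\Gamma(\Pi)$.

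We show that $W(\Pi)$ is acyclic. Let $Z$ be a finite subcomplex. Write $\Pi=\Pi_0*\gen{x_m,\dots}$, with $m$ so large that each simplex of $Z$ has the form
\[ \sigma=(\Pi_\sigma*\gen{x_m,\dots};y_0,\dots,y_k),\qquad\Pi_0=\Pi_\sigma*\gen{y_0,\dots,y_k}. \]
We also allow the empty simplex, with $k=-1$ and $\Pi_\emptyset=\Pi_0$. Let $Y$ consist of all simplices
\[ \bigl(\Pi_\sigma*\gen{x_j\mid j\ge m,\ j\ne j_1,\dots,j_l};\ y_0,\dots,y_k,\ x_{j_1}\gamma_1,\dots,x_{j_l}\gamma_l\bigr), \]
where $\sigma\in Z\cup\{\emptyset\}$, $l\ge0$, $m\le j_1<\dots<j_l$, and the $\gamma_r$ are arrows of $\Pi_\sigma$ from $0$ to $1$. This set contains $Z$. It is closed under faces, because $\Pi_\sigma*\gen{x_{j_r}\gamma_r}=\Pi_\sigma*\gen{x_{j_r}}$, and because $\Pi_\sigma$ grows when $\sigma$ is replaced by a face.

Filter the augmented chain complex of $Y$ by $k$. Each quotient is a direct sum over $\sigma$. The summand for $\sigma$ is, up to a shift, the augmented chain complex of the join of infinitely many copies of the non-empty set $\Pi_\sigma(0,1)$. Such a join is contractible. Hence $Y$ is acyclic, and so is $W(\Pi)$.

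\head{Step II.} (Proof that $\mathcal H_*(\Pi)\to\mathcal H_*(\Pi*\gen y)$ is bijective.)
Let $R_*(\Pi)$ be the relative homology, defined by the mapping cone of the map of bar complexes. There is an exact sequence
\[ \mathcal H_i(\Pi)\to\mathcal H_i(\Pi*\gen y)\xrightarrow{\nu}R_i(\Pi)\xrightarrow{\partial}\mathcal H_{i-1}(\Pi)\to\mathcal H_{i-1}(\Pi*\gen y). \]
Up to isomorphism, it does not depend on $\Pi$. We prove $R_i=0$ by induction on $p+q$ and, for fixed $p+q$, by induction on $i$.

Adjoining $y$ to the first entry defines a $\Gamma(\Pi)$-equivariant map $W(\Pi)\to W(\Pi*\gen y)$. By Step I and Shapiro's lemma, we obtain a first quadrant spectral sequence converging to $R_*(\Pi)$. Its column $E^1_{k,*}$ is the relative homology of
\[ \bigl(\Gamma(\Pi'),M(\Pi)\bigr)\to\bigl(\Gamma(\Pi'*\gen y),M(\Pi*\gen y)\bigr), \]
where $(\Pi';y_0,\dots,y_k)$ is a $k$-simplex of $W(\Pi)$.

As $\Gamma(\Pi')$-modules, $D(\Pi)=D(\Pi')\oplus\Z^{k+1}$ and $K(\Pi)/K(\Pi')=\Z^{k+1}$, with trivial action on $\Z^{k+1}$. Hence $M(\Pi)/M(\Pi')$ has a finite filtration whose quotients are sums of modules $K(\Pi')^{\otimes q'}\otimes T^{p'}D(\Pi')$ with $p'+q'<p+q$. This filtration is compatible with adjoining $y$. By the first induction, the inclusion of coefficients gives $R_j(\Pi')\cong E^1_{k,j}$ for all $j$. By the second, $E^1_{k,j}=0$ for $j<i$. Therefore the edge map
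\[ s:R_i(\Pi')\to R_i(\Pi'*\gen{y_0}), \]
which is induced by the inclusions, is surjective.

The maps from $\mathcal H_{i-1}(\Pi')$ to $\mathcal H_{i-1}(\Pi'*\gen y)$ and to $\mathcal H_{i-1}(\Pi'*\gen{y_0})$ have the same kernel. Hence $\partial s=0$, and so $\partial=0$ on the target of $s$. As the sequence does not depend on the groupoid, $\nu$ is surjective for $\Pi'$ as well.

Next, the automorphism exchanging $y$ and $y_0$ belongs to $\Gamma(\Pi'*\gen{y_0,y})$, so it acts trivially on $\mathcal H_i(\Pi'*\gen{y_0,y})$. Thus $\mathcal H_i(\Pi'*\gen y)$ and $\mathcal H_i(\Pi'*\gen{y_0})$ have the same image in this group. This gives $s\nu=0$. Since $s$ and $\nu$ are both surjective, $R_i=0$.

\head{Step III.} (Passage to $A_n$.)
Take $\Pi=\gen{y,x_1,x_2,\dots}$. Then $\Gamma(\Pi)=\bigcup\Gamma_n$, and the stabilizer of $y$ is $A_\infty:=\bigcup A_n$. Let $D_0\subset D(\Pi)$ consist of the homomorphisms killing $y$, and set $M_0:=K(\Pi)^{\otimes q}\otimes T^pD_0$. This is an $A_\infty$-submodule of $M(\Pi)$. Restriction of homomorphisms to the loops at $0$ identifies it with the direct limit of the modules $H^{\otimes q}\otimes T^pH^*$. The same restriction gives a retraction $M(\Pi)\to M_0$, equivariant with respect to $\pi$. We obtain maps
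\[ H_i(A_\infty,M_0)\xrightarrow{\alpha_*}\mathcal H_i(\Pi)\xrightarrow{\pi_*}H_i(A_\infty,M_0) \]
whose composite is the identity.

Now $\Pi=\Pi'*\gen y$ for the admissible groupoid $\Pi'=\gen{x_1y,x_2,x_3,\dots}$. We have $\Gamma(\Pi')\subset A_\infty$ and $M(\Pi')\subset M_0$. So the isomorphism of Step II factors through $\alpha_*$. Hence $\alpha_*$ is surjective, and $\pi_*$ is bijective.

The map $\pi_*$ is the direct limit of the maps
\begin{equation}\label{fin}
H_i(\Gamma_n,H^{\otimes q}\otimes T^p\tH^*)\to H_i(A_n,H^{\otimes q}\otimes T^pH^*).
\end{equation}
The right side stabilizes by (K1). By the dual of \eqref{aff}, the coefficients on the left have a finite filtration, compatible with stabilization, whose quotients are sums of $A_n$-modules $M'=H^{\otimes q}\otimes T^{p'}H^*$. For these, $H_j(\Gamma_n,M')\cong H_j(A_n,M')\oplus H_{j-1}(A_n,H\otimes M')$ naturally. By (K1) and the five lemma, the left side stabilizes too. Thus \eqref{fin} is bijective for large $n$. The proposition follows by universal coefficients.
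\end{proof}

\subsection{Exterior powers}

Set $M_{q,p}:=(H^*)^{\otimes q}\otimes\Lambda^pH$ and $M_{q,-1}:=0$. Thus $V=M_{1,2}$. We abbreviate $h^i(M):=H^i(A_n,M_L)$.

\begin{lem}\label{L-rec}
For $p,q\ge0$ and $n$ large, there are isomorphisms
\[ h^i(M_{q+1,p})\cong h^i(M_{q,p-1})\oplus h^{i-1}(M_{q+1,p-1}). \]
Up to sign, they commute with the cup products of integral twisted classes by elements of $H^*(A_n,L)$.
\end{lem}

\begin{proof}
From \eqref{aff} we get an exact sequence $0\to\Lambda^pH\to\Lambda^p\tH\to\Lambda^{p-1}H\to0$. Tensor it with $N=(H^*)^{\otimes q}\otimes L$, and consider the maps
\[ \phi^j:H^j(\Gamma_n,N\otimes\Lambda^pH)\to H^j(\Gamma_n,N\otimes\Lambda^p\tH). \]
By Proposition \ref{P-key}, $\phi^j\pi^*$ is bijective for $j=i,i+1$. So $\phi^i$ is surjective, and the connecting map $\delta$ identifies $H^i(\Gamma_n,N\otimes\Lambda^{p-1}H)$ with $\ker\phi^{i+1}$. This kernel is a complement of $\mathrm{im}\,\pi^*=\ker\pi_!$. Therefore
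\[ \pi_!\delta:H^i(\Gamma_n,N\otimes\Lambda^{p-1}H)\to h^i(M_{q+1,p}) \]
is bijective. Now apply \eqref{split} to its source. Each of $\delta$, $\pi_!$ and $\alpha^*$ commutes with the cup products in question.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-all}]
Say that $M$ has \emph{type $(d,r)$} if $H^d(A_n,M)\cong\Z^r$ for large $n$ and, for every $i$ and $L$, the cup product
\begin{equation}\label{cup}
H^d(A_n,M)\otimes H^{i-d}(A_n,L)\to h^i(M)
\end{equation}
is bijective for large $n$. Say that $M$ is \emph{negligible} if each $h^i(M)$ vanishes for large $n$.

The module $M_{0,0}=\Z$ has type $(0,1)$. The module $M_{0,1}=H$ has type $(1,1)$: for $L=\Z$ this is (K3), and the general case follows from \eqref{uct} and the five lemma. Applying Lemma \ref{L-rec} for $p=0,1,2$ in turn, we find the following.
\begin{itemize}
\item $M_{q,0}$ is negligible for $q\ge1$.
\item $M_{1,1}$ has type $(0,1)$, and $M_{q,1}$ is negligible for $q\ge2$.
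\item $M_{1,2}$ has type $(1,2)$, $M_{2,2}$ has type $(0,1)$, and $M_{q,2}$ is negligible for $q\ge3$.
\end{itemize}
In particular, $V$ has type $(1,2)$. The map \eqref{cup} commutes with stabilization. For $M=V$, $i\ge1$ and $n\ge2i+6$, all three groups in \eqref{cup} are stable by (K1), so the map is bijective. By Theorem \ref{T-one}, $f_M$ and $f_K$ form a basis of $H^1(A_n,V)$. The case $i=0$ is Lemma \ref{L-inv} (2), and the last assertion follows from (K2).
\end{proof}

\subsection{Tensor powers}

\begin{proof}[Proof of Theorem \ref{T-ten}]
By (K1), we may assume that $n$ is large. Let $N=(H^*)^{\otimes q}\otimes L$, and let $\varepsilon\in H^1(\Gamma_n,H)$ be the class of the extension \eqref{aff}. For $0\le k\le p$, set $Q_{k,p}:=N\otimes H^{\otimes k}\otimes\tH^{\otimes(p-k)}$. Define
\[ \Phi_{k,p}:\bigoplus_{S\subset\{1,\dots,k\}}H^{i-|S|}(A_n,N\otimes H^{\otimes(p-|S|)})\to H^i(\Gamma_n,Q_{k,p}) \]
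by $(u_S)\mapsto\sum_S\varepsilon^{|S|}\cup\pi^*u_S$. Here the tensor factors of $\varepsilon^{|S|}$ are placed in the positions in $S$, and those of $u_S$ in the remaining positions.

We show by induction on $k$ that $\Phi_{k,p}$ is bijective for all $p$ and $i$, when $n$ is large. The case $k=0$ is Proposition \ref{P-key}. For $k\geq1$, using \eqref{aff} in position $k$ gives an exact sequence
\[ 0\to Q_{k,p}\to Q_{k-1,p}\to Q_{k-1,p-1}\to0. \]
Its connecting map is, up to sign, cup product with $\varepsilon$ in position $k$. The bijection $\Phi_{k-1,p}$ factors through $H^*(\Gamma_n,Q_{k,p})$. So the long exact sequence breaks into short exact sequences
\[ 0\to H^{i-1}(\Gamma_n,Q_{k-1,p-1})\to H^i(\Gamma_n,Q_{k,p})\to H^i(\Gamma_n,Q_{k-1,p})\to0. \]
By induction, $\Phi_{k,p}$ maps the summands with $k\in S$ isomorphically onto the subgroup, and the other summands isomorphically onto the quotient. Hence $\Phi_{k,p}$ is bijective.

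Now take $k=p$, in degree $i+1$. The summand $S=\emptyset$ is the image of $\pi^*$. Dividing by it and using \eqref{split}, we obtain
\[ H^i(A_n,H^*\otimes N\otimes H^{\otimes p})\cong\bigoplus_{\emptyset\ne S\subset\{1,\dots,p\}}H^{i+1-|S|}(A_n,N\otimes H^{\otimes(p-|S|)}). \]
For $q=0$, the theorem follows from (K4), (K2) and \eqref{uct}. Suppose it holds for $q$. Then the right side is a sum of $\sum_{S\ne\emptyset}b(p-|S|,q)$ copies of $H^{i-p+q+1}(\Sinf,L)$. Taking $S$ to be the last listed block shows that this number is $b(p,q+1)$. This completes the induction on $q$.
\end{proof}

\section{Some Applications}\label{S-App}

\subsection{The first Johnson homomorphism}

Kawazumi \cite{Kaw} extended $\tau$ to $A_n$ over rings containing $1/2$. Satoh \cite{Sat} showed that this condition is necessary under the hypotheses of his theorem. The general statement is as follows.

\begin{cor}
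Let $b\in L$. For $n\ge3$, the homomorphism $\tau\otimes b:\IA_n\to V_L$ extends to a crossed homomorphism on $A_n$ if and only if $b\in2L$. The classes of its extensions correspond bijectively to the solutions $l\in L$ of $2l=b$. For $n=2$, it always extends.
\end{cor}

\begin{proof}
For $n\ge3$, Theorem \ref{T-one}, \eqref{res} and Lemma \ref{L-inv} (4) show that the classes restricting to $\tau\otimes b$ are the $f_K\otimes l$ with $2l=b$, and that these are distinct. For $n=2$, take $f_M\otimes b$.
\end{proof}

\subsection{Outer automorphism group}

Satoh \cite{Sat} also proved $H^1(O_n,V_L)\cong L$, under the same hypotheses. Once $2$-torsion or higher degrees are allowed, the answer depends on the parity of $n$.

\begin{pro}\label{P-out}\
\begin{enumerate}
\item For $n\ge3$, the group $H^1(O_n,V_L)$ is isomorphic to $L$ if $n$ is even, and to $L\oplus L[2]$ if $n$ is odd.
\item For $n\ge2i+6$, the group $H^i(O_n,V)$ is isomorphic to $H^{i-1}(\Sinf,\Z)$ if $n$ is even, and to $H^{i-1}(\Sinf,\Z)\oplus H^{i-2}(\Sinf,\Z/2)$ if $n$ is odd.
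\end{enumerate}
\end{pro}

\begin{proof}
We use \eqref{gysin} for the projection $\rho:A_n\to O_n$. By \eqref{res}, $\rho_!f_M=(n-1)\iota$ and $\rho_!f_K=2\iota$. Let $d:=\gcd(n-1,2)$. Choose a basis $g_0,g_1$ of $H^1(A_n,V)$ with $\rho_!g_0=0$ and $\rho_!g_1=d\iota$. If $n$ is odd, we take $g_1=f_K$.

(1) The group $H^1(O_n,V_L)$ is the kernel of $\rho_!$. By Theorem \ref{T-one}, it is $\{(a,b)\in L^{\oplus2}\mid db=0\}$.

(2) The proof of Theorem \ref{T-all} and (K1) give $H^j(A_n,M_{q,2})=0$ for $q\ge3$ and $n\ge2j+q+5$. Consider the exact sequence
\[ H^{j-2}(O_n,M_{q+1,2})\to H^j(O_n,M_{q,2})\to H^j(A_n,M_{q,2})\to H^{j-1}(O_n,M_{q+1,2}). \]
Induction on $j$ shows that $H^j(O_n,M_{q,2})=0$ under the same conditions. Taking $q=2$, we deduce that $H^j(O_n,H^*\otimes V)\cong H^j(A_n,H^*\otimes V)$ for $j\le i-1$.

For such $j$, set $R^j:=H^j(O_n,\Z)$. By (K2), we identify it with $H^j(A_n,\Z)$ and with $H^j(\Sinf,\Z)$. The module $H^*\otimes V=M_{2,2}$ has type $(0,1)$, and its invariants are generated by $\iota$. Hence $r\mapsto\iota\cup r$ is an isomorphism $R^j\cong H^j(O_n,H^*\otimes V)$, by (K1).

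Since $\rho_!(g_0\cup r_0+g_1\cup r_1)=\pm d\,\iota\cup r_1$, Theorem \ref{T-all} and \eqref{gysin} give an exact sequence
\[ 0\to R^{i-2}/dR^{i-2}\to H^i(O_n,V)\to R^{i-1}\oplus\{r\in R^{i-1}\mid dr=0\}\to0. \]
This settles the case of even $n$, where $d=1$.

Let $n$ be odd. The first summand on the right lifts, because $g_0$ comes from $O_n$. Any $r\in R^{i-1}[2]$ is the integral Bockstein $\beta r'$ of some $r'\in H^{i-2}(O_n,\F)$. Since $\bar f_K$ is defined on $\GL$, we can form $\beta(\bar f_K\cup r')\in H^i(O_n,V)$. This class is killed by $2$, and it pulls back to $\pm f_K\cup r$. Lifting an $\F$-basis of $R^{i-1}[2]$ in this way, we see that the sequence splits. Finally,
\[ R^{i-2}/2R^{i-2}\oplus R^{i-1}[2]\cong H^{i-2}(\Sinf,\Z/2) \]
by the Bockstein sequence.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aro} G. Arone; Polynomial functors from free groups to a stable $\infty$-category, arXiv:2504.04114.
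\bibitem{Bel} G. W. Bell; On the cohomology of the finite special linear groups I, II, J. Algebra 54 (1978), 216--238, 239--259.
\bibitem{CuV} M. Culler and K. Vogtmann; Moduli of graphs and automorphisms of free groups, Invent. Math. 84 (1986), 91--119.
\bibitem{Dja} A. Djament; D\'ecomposition de Hodge pour l'homologie stable des groupes d'automorphismes des groupes libres, Compos. Math. 155 (2019), 1794--1844.
\bibitem{DjV} A. Djament and C. Vespa; Sur l'homologie des groupes d'automorphismes des groupes libres \`a coefficients polynomiaux, Comment. Math. Helv. 90 (2015), 33--58.
\bibitem{Gal} S. Galatius; Stable homology of automorphism groups of free groups, Ann. of Math. 173 (2011), 705--768.
\bibitem{HaK} K. Habiro and M. Katada; On the stable cohomology of the IA-automorphism groups of free groups, arXiv:2211.13458.
\bibitem{HaV} A. Hatcher and K. Vogtmann; Homology stability for outer automorphism groups of free groups, Algebr. Geom. Topol. 4 (2004), 1253--1272.
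\bibitem{HVW} A. Hatcher, K. Vogtmann and N. Wahl; Erratum to: Homology stability for outer automorphism groups of free groups, Algebr. Geom. Topol. 6 (2006), 573--579.
\bibitem{vdK} W. van der Kallen; Homology stability for linear groups, Invent. Math. 60 (1980), 269--295.
\bibitem{Kaw} N. Kawazumi; Cohomological aspects of Magnus expansions, arXiv:math/0505497.
\bibitem{KaV} N. Kawazumi and C. Vespa; On the wheeled PROP of stable cohomology of $\mathrm{Aut}(F_n)$ with bivariant coefficients, arXiv:2105.14497.
\bibitem{Lin} E. Lindell; Stable cohomology of $\mathrm{Aut}(F_n)$ with bivariant twisted coefficients, arXiv:2212.11075.
\bibitem{Mo1} S. Morita; Abelian quotients of subgroups of the mapping class group of surfaces, Duke Math. J. 70 (1993), 699--726.
\bibitem{Mo2} S. Morita; The extension of Johnson's homomorphism from the Torelli group to the mapping class group, Invent. Math. 111 (1993), 197--224.
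\bibitem{RW} O. Randal-Williams; Cohomology of automorphism groups of free groups with twisted coefficients, Selecta Math. 24 (2018), 1453--1478.
\bibitem{RWW} O. Randal-Williams and N. Wahl; Homological stability for automorphism groups, Adv. Math. 318 (2017), 534--626.
\bibitem{Sa1} T. Satoh; Twisted first homology groups of the automorphism group of a free group, J. Pure Appl. Algebra 204 (2006), 334--348.
\bibitem{Sat} T. Satoh; First cohomology groups of the automorphism group of a free group with coefficients in the abelianization of the IA-automorphism group, arXiv:0901.0589.
\end{thebibliography}
\end{document}
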